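\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Shadowing and finite shadowing for nonlinear maps]
{On shadowing and finite shadowing\\ for nonlinear maps of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardes and Peris proved that finite shadowing implies shadowing for continuous linear operators on Banach spaces.
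We determine how much nonlinearity this theorem tolerates.
If, at a single scale, the $\delta$-chains of a map are $\eps$-shadowed and the map is affine on each ball of radius $8\eps$
up to a Lipschitz error smaller than $\delta/(100\eps)$, then it has the Lipschitz shadowing property.
This threshold is optimal up to an absolute constant, on every infinite-dimensional Banach space and,
on $c_0$, for every modulus of continuity of the derivative.
In particular, for $1 < r \leq \infty$, finite $\theta$-H\"older shadowing implies shadowing for all uniformly $C^r$ diffeomorphisms
of Banach spaces if and only if $\theta > \max\{1/r,1/2\}$.
We also show that every infinite-dimensional Banach space supports a bi-Lipschitz homeomorphism with finite shadowing and without shadowing.
On Hilbert spaces it can be taken smooth, with all derivatives bounded.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

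\section{Introduction}

Let $X$ be a Banach space, $f : X \to X$ a map and $I \subset \Z$ an interval.
For $\delta \geq 0$, a sequence $(x_n)_{n \in I}$ in $X$ is called a {\em $\delta$-pseudotrajectory} of $f$ if
\[
\|f(x_n) - x_{n+1}\| \leq \delta \ \ \text{ whenever } n, n+1 \in I.
\]
It is a {\em trajectory} if $\delta = 0$, and a {\em $\delta$-chain of length $k$} if $I$ has $k+1$ elements.
It is {\em $\eps$-shadowed} if some trajectory $(y_n)_{n \in I}$ satisfies $\|x_n - y_n\| \leq \eps$ for all $n \in I$.
The map $f$ has the {\em finite shadowing property} (resp.\ the {\em positive shadowing property}, the {\em shadowing property})
if each $\eps > 0$ admits a $\delta > 0$ such that all $\delta$-pseudotrajectories with $I$ finite (resp.\ $I = \N_0$, $I = \Z$) are $\eps$-shadowed.
It has the {\em Lipschitz shadowing property} if there is a constant $C$ such that, for all small $\delta$,
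every $\delta$-pseudotrajectory on every interval is $C\delta$-shadowed.
For bijections, shadowing implies positive shadowing, which in turn implies finite shadowing.

When the phase space is compact, a limit argument leads from finite shadowing back to shadowing \cite[Lemma~1.1.1]{Pil}.
Darji, Gon\c{c}alves and Sobottka \cite[Example~2.3.4]{DGS} showed that this implication can fail on a noncompact subset of the line.
Bernardes and Peris \cite[Theorem~1]{BP} discovered that linearity can replace compactness:
a continuous linear operator on a Banach space with the finite shadowing property has the positive shadowing property,
and it has the shadowing property if it is invertible. They also gave counterexamples on the Fr\'echet space of entire functions.
The linear theory has since been developed for locally convex spaces \cite{BCDFP} and for nonautonomous systems \cite{Dra,DP}.
In particular, Dragi\v{c}evi\'c \cite[Corollary~4.9]{Dra} showed that shadowing and positive shadowing agree for non-invertible operators too.

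Less is known about nonlinear maps. The closest results are due to Tikhomirov.
In \cite{Tik2} he combined the theorem of Bernardes and Peris with an error reduction scheme to obtain Lipschitz shadowing for
generalized hyperbolic diffeomorphisms of Banach spaces, assuming that $Df$ and $D(f^{-1})$ are bounded and that $Df$ is uniformly continuous.
Earlier \cite{Tik1}, he had proved that a $C^2$ diffeomorphism of a compact manifold is structurally stable
as soon as its chains of suitable length are shadowed with a H\"older exponent greater than $1/2$.
Here we ask when finite shadowing implies shadowing for an arbitrary map of a Banach space, with no hyperbolic structure given.
The answer is expressed by two functions. The first one measures finite shadowing:
\[
\delta_f(\eps) := \sup\{\delta \in [0,\eps] : \text{every $\delta$-chain for $f$ is $\eps$-shadowed}\}.
\]
For $0 < \theta \leq 1$, we say that $f$ has the {\em finite $\theta$-H\"older shadowing property} if
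$\delta_f(\eps) \geq c\,\eps^{1/\theta}$ for some $c > 0$ and all small $\eps$.
The case $\theta = 1$ is the {\em finite Lipschitz shadowing property}. The second function measures nonlinearity:
\[
\nu_f(r) := \sup_{x \in X}\ \inf_{A \in L(X)} \Lip\big((f - A)|_{B(x,r)}\big).
\]
It vanishes for continuous linear operators, and for $C^1$ maps it is at most the modulus of continuity of $Df$.
The paper is organized as follows.

In Section~\ref{Positive} we prove that every map without the Lipschitz shadowing property satisfies
\begin{equation}\label{Threshold}
\delta_f(\eps) \leq 100\, \eps\, \nu_f(8\eps) \ \ \text{ for all } \eps > 0.
\end{equation}
In fact, one only has to test chains of length at most $100\eps/\delta$ at one scale (Theorem~\ref{Main}).
The map need not be invertible, differentiable or globally Lipschitz. The case $\nu_f = 0$ contains the theorem of Bernardes and Peris.
It follows that finite Lipschitz shadowing and Lipschitz shadowing are equivalent for all maps with uniformly continuous derivative
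(Corollary~\ref{Smooth}).

In Section~\ref{Sharp} we show that (\ref{Threshold}) is optimal, up to an absolute constant, for every concave modulus $\omega$.
There is a bi-Lipschitz homeomorphism $F$ of $c_0$ with $\nu_F \leq C\omega$ and $\delta_F(\eps) \geq c\,\eps\,\omega(\eps)$
that does not even have the positive shadowing property (Theorem~\ref{Examples}).
For $\omega(s) = \min\{s,1\}$ it can be chosen with all derivatives bounded, so that smoothness beyond $C^2$ brings no gain.
This gives the exact range of H\"older exponents, endpoint included, in every smoothness class (Corollary~\ref{Exponents}).

In Section~\ref{AllSpaces} we show that no geometric assumption on an infinite-dimensional space can make up for the nonlinearity.
Every such space supports a bi-Lipschitz homeomorphism with finite shadowing and without positive shadowing,
which is smooth with bounded derivatives in the Hilbert case (Theorem~\ref{Homeo}).
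Every such space also supports a Lipschitz map with finite Lipschitz shadowing and without positive shadowing (Theorem~\ref{LipMap}).
Thus the unrestricted nonlinear version of the theorem of Bernardes and Peris characterizes the finite-dimensional spaces (Corollary~\ref{FinDim}).
Two questions that we leave open are stated at the end.

All spaces are real, and complex spaces are regarded as real ones.
We write $\N = \{1,2,\ldots\}$ and $\N_0 = \{0,1,2,\ldots\}$, $B(x,r)$ is the closed ball, and $L(X)$ is the space of continuous linear operators on $X$.
For $1 < r \leq \infty$, a map is {\em of class $C_b^r$} if its derivatives of integer order $j$, $1 \leq j \leq r$, are continuous and bounded and,
when $r$ is finite and not an integer, the last of them is H\"older continuous with exponent $r - \lfloor r \rfloor$.
A {\em $C_b^r$ diffeomorphism} is a bijection that belongs to this class together with its inverse.

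%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From finite shadowing to shadowing for nonlinear maps}\label{Positive}

This section contains our positive result. Its proof has three parts.
The first bounds the solutions of a linearized equation on short intervals. It adapts an argument of Tikhomirov \cite[Section~3]{Tik1},
with a weight that makes the bound independent of the size of the linear parts.
The second glues these solutions by slow convex interpolation, as in the proofs of \cite[Theorem~1]{BP} and \cite[Proposition~3.3]{Dra}.
The third is the iteration of Graves \cite{Gra}; compare the error reduction in \cite{Tik2}.

\begin{theorem}\label{Main}
Let $X$ be a Banach space, $f : X \to X$ a map and $0 < \delta \leq \eps$. Suppose that
\begin{equation}\label{Hyp}
\nu_f(8\eps) < \frac{\delta}{100\,\eps}
\end{equation}
and that every $\delta$-chain for $f$ of length at most $100\eps/\delta$ is $\eps$-shadowed.
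Then, for $0 < d \leq \delta$, every finite or infinite $d$-pseudotrajectory of $f$ is $(8\eps d/\delta)$-shadowed.
\end{theorem}

\begin{proof}
Put $K := \eps/\delta \geq 1$ and $\kappa := 1/(100K)$. Let $(x_n)_{n \in I}$ be a $d$-pseudotrajectory.
For each $n \in I$, choose $A_n \in L(X)$ such that $f - A_n$ is $\kappa$-Lipschitz on $B(x_n,8\eps)$.
For a sequence $v$ indexed by a subinterval $I'$ of $I$, define
\[
(Lv)_n := v_{n+1} - A_n v_n, \qquad \Phi(v)_n := x_{n+1} + v_{n+1} - f(x_n + v_n) \qquad (n, n+1 \in I').
\]
Sequences carry the supremum norm. We have $\|\Phi(0)\| \leq d$ and
\begin{equation}\label{Lin}
\|\Phi(v')_n - \Phi(v)_n - (L(v'-v))_n\| \leq \kappa\, \|v'_n - v_n\| \ \ \text{ if } \|v_n\|, \|v'_n\| \leq 8\eps.
\end{equation}
Observe that (\ref{Lin}) requires no bound on $v_{n+1}$ or $v'_{n+1}$.

\medskip\noindent
{\bf Claim 1.} If $I' = \{i,\ldots,i+k\} \subset I$ and $k \leq 100K$, then, on $I'$,
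\[
\inf\{\|v\| : Lv = z\} \leq 4K\|z\| \ \ \text{ for every } z.
\]

We use induction on $k$. For $k = 0$ there is no equation to solve. For $k \geq 1$ and $0 < s \leq 1$, set
\[
\|v\|_s := \max\{\|v_i\|,\ldots,\|v_{i+k-1}\|, s\|v_{i+k}\|\}, \qquad Q(s) := \sup_{\|z\| \leq 1} \inf\{\|v\|_s : Lv = z\}.
\]
If $\|z\| \leq 1$, the induction hypothesis gives a solution of norm at most $5K$ on $\{i,\ldots,i+k-1\}$.
Its extension to $I'$ satisfies $\|v_{i+k}\| \leq 5K\|A_{i+k-1}\| + 1$. Hence $Q(2^{-j}) \leq 5K$ for large $j$.
Since $Q(2s) \leq 2Q(s)$, the desired bound $Q(1) \leq 4K$ will follow once we prove that
\[
Q(s) \leq 8K \ \ \Longrightarrow \ \ Q(s) \leq 4K.
\]
Assume that $Q(s) \leq 8K$, let $\|z\| \leq 1$, and choose $v$ with $Lv = z$ and $\|v\|_s \leq 10K$.
By shadowing the chain $(x_n)_{n \in I'}$, we obtain $u$ with $\Phi(u) = 0$ and $\|u\| \leq \eps$.
Put $t := \delta/2$, so that $\|tv\|_s \leq 5\eps$. By (\ref{Lin}),
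\[
\|\Phi(u + tv)\| \leq t + 5\kappa\eps \leq \delta.
\]
Thus $(x_n + u_n + tv_n)_{n \in I'}$ is a $\delta$-chain, and there is $w$ with $\Phi(u + w) = 0$ and $\|w - tv\| \leq \eps$.
Then $\|w\|_s \leq 6\eps$, and (\ref{Lin}) gives $\|Lw\| \leq 6\kappa\eps$.
Using $Q(s) \leq 8K$ again, we find $w'$ with $Lw' = Lw$ and $\|w'\|_s \leq 60K\kappa\eps \leq \eps$.
The sequence $v' := (tv - w + w')/t$ satisfies $Lv' = z$ and $\|v'\|_s \leq 2\eps/t = 4K$. This proves Claim~1.

\medskip\noindent
{\bf Claim 2.} On the whole interval $I$, each bounded $z$ admits a sequence $v$ with
\[
\|v\| \leq 5K\|z\| \ \ \text{ and } \ \ \|Lv - z\| \leq \|z\|/4.
\]

Let $\ell := \lceil 40K \rceil$, so that $2\ell \leq 100K$.
By Claim~1, on each nonempty interval $I \cap [(j-1)\ell,(j+1)\ell]$, $j \in \Z$, there is $v^j$ with $Lv^j = z$ and $\|v^j\| \leq 5K\|z\|$.
For $n = (j+t)\ell \in I$ with $0 \leq t \leq 1$, define
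\[
v_n := (1-t)\,v^j_n + t\,v^{j+1}_n.
\]
Then $\|v\| \leq 5K\|z\|$. If $n, n+1 \in I$ and $j\ell \leq n < (j+1)\ell$, then
\[
(Lv)_n - z_n = \frac{1}{\ell}\,\big(v^{j+1}_{n+1} - v^j_{n+1}\big),
\]
and this vector has norm at most $10K\|z\|/\ell \leq \|z\|/4$. This proves Claim~2.

\medskip
We now construct sequences $u^0 := 0, u^1, u^2, \ldots$ on $I$ with
\[
\|\Phi(u^j)\| \leq (3/10)^j d \ \ \text{ and } \ \ \|u^{j+1} - u^j\| \leq 5K (3/10)^j d.
\]
Given $u^0,\ldots,u^j$, apply Claim~2 to $z := -\Phi(u^j)$ and put $u^{j+1} := u^j + v$.
Both $u^j$ and $u^{j+1}$ have norm at most $50Kd/7 < 8\eps$, so (\ref{Lin}) yields
\[
\|\Phi(u^{j+1})\| \leq \Big(\frac14 + 5K\kappa\Big) \|\Phi(u^j)\| = \frac{3}{10}\, \|\Phi(u^j)\|.
\]
The sequences $u^j$ converge uniformly to a sequence $u$ with $\|u\| \leq 8Kd$.
As $f$ is continuous on the balls $B(x_n,8\eps)$, we have $\Phi(u) = 0$, that is, $(x_n + u_n)_{n \in I}$ is a trajectory.
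\end{proof}

Inequality (\ref{Threshold}) is an immediate consequence. For differentiable maps it takes the following form.

\begin{corollary}\label{Smooth}
Let $f$ be a $C^1$ self-map of a Banach space. Each of the following conditions implies that $f$ has the Lipschitz shadowing property:
\begin{itemize}
\item[(a)] $Df$ has a concave nondecreasing modulus of continuity $\omega$, and $\delta_f(\eps) > 800\,\eps\,\omega(\eps)$ for some $\eps > 0$;
\item[(b)] $Df$ is uniformly continuous and $f$ has the finite Lipschitz shadowing property;
\item[(c)] $Df$ is H\"older continuous with exponent $\alpha \in (0,1]$ and $f$ has the finite $\theta$-H\"older shadowing property
for some $\theta > 1/(1+\alpha)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $A := Df(x)$ in the definition of $\nu_f$. In the three cases, $\nu_f(8\eps)$ is, respectively,
at most $8\omega(\eps)$, $o(1)$ and $O(\eps^\alpha)$ as $\eps \to 0$. Hence (\ref{Threshold}) fails for some $\eps$.
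\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Sharpness of the threshold in every smoothness class}\label{Sharp}

The examples of this section are $c_0$-products of maps of the line or of the plane.
(Products of a fixed Morse--Smale map appear in \cite{Tik2}, where they do have the shadowing property.)
Each of our factors has a tiny sink at the origin, from which pseudotrajectories escape while trajectories do not.
The main task is to obtain finite shadowing at the critical rate, uniformly in the size of the sink.

We give $\R^2$ the Euclidean norm $|\cdot|$ and put $J(u,v) := (u,-v)$.
A {\em $\delta$-solution} of a vector field $W$ is a Lipschitz curve $\tilde p : [0,T] \to \R^2$, $T > 0$,
with $|\dot{\tilde p} - W(\tilde p)| \leq \delta$ almost everywhere.
The first lemma is a shooting argument of Wa\.zewski type with an indefinite Lyapunov function,
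in the spirit of Lewowicz \cite{Lew} and of Petrov and Pilyugin \cite{PP}.

\begin{lemma}\label{Shooting}
Let $\tilde p$ be a $\delta$-solution of a Lipschitz vector field $W$ on $\R^2$, where $\delta > 0$, and let $0 < a \leq 1$ and $b > 0$.
Suppose that $D := W(\tilde p(t) + \Delta) - W(\tilde p(t))$ satisfies
\[
\langle JD,\Delta \rangle \geq a\,|D|\,|\Delta| \ \ \text{ and } \ \ a\,|D| \geq 4\delta
\]
whenever $0 \leq t \leq T$ and $b \leq |\Delta| \leq 3b/\sqrt{a}$.
Then there is a solution $p$ of $W$ such that $|p - \tilde p| \leq 3b/\sqrt{a}$ on $[0,T]$ and $p(0)$ has the same second coordinate as $\tilde p(0)$.
\end{lemma}

\begin{proof}
For $|s| \leq \sqrt2\, b$, let $p$ be the solution with $p(0) = \tilde p(0) + (s,0)$. Put
\[
\Delta := p - \tilde p, \qquad H := \langle J\Delta,\Delta \rangle, \qquad G := |\Delta|^2 - \frac{2}{a}\,H.
\]
At almost every time at which $\Delta$ lies in the annulus $b \leq |\Delta| \leq 3b/\sqrt a$,
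\[
\dot H \geq 2(a|D| - \delta)|\Delta| \geq \tfrac32\, a\,|D|\,|\Delta| > 0, \qquad
\tfrac{d}{dt}|\Delta|^2 \leq 2(|D| + \delta)|\Delta| \leq \tfrac52\,|D|\,|\Delta|,
\]
and so $\dot G \leq 0$. Moreover, $G(0) \leq 0$, and $G \leq 3b^2/a$ when $|\Delta| \leq b$.
Hence $G \leq 3b^2/a$ as long as $|\Delta| \leq 3b/\sqrt a$.
It follows that $|\Delta|^2 \leq 7b^2/a$ up to the first time at which $H = 2b^2$, or on all of $[0,T]$ if there is no such time.

Let $S_+$ (resp.\ $S_-$) be the set of those $s$ for which this first time exists and is smaller than $T$,
and the first coordinate of $\Delta$ is then positive (resp.\ negative).
At that time $\Delta$ is in the interior of the annulus, so $H$ crosses the level $2b^2$ strictly.
By continuous dependence on $s$, the disjoint sets $S_+$ and $S_-$ are open in $[-\sqrt2\, b,\sqrt2\, b]$.
Since $\pm\sqrt2\, b \in S_\pm$, some $s$ belongs to neither of them. The corresponding solution has the required properties.
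\end{proof}

\begin{lemma}\label{Planar}
There is an absolute constant $c_1 \in (0,1]$ with the following property.
Let $\eta, \mu > 0$ and let $\rho : [0,\infty) \to [0,1]$ be concave and nondecreasing, with $\rho(r) = \mu r/\eta$ for $0 \leq r \leq 4\eta$.
Let $g$ be the time-one map of the vector field
\[
W(p) := \rho(|p|)\,Jp - \mu p \qquad (p \in \R^2).
\]
If $\eps > 0$ and $0 < \delta \leq c_1\, \eps \max\{\mu,\rho(\eps)\}$, then every $\delta$-chain for $g$ is $\eps$-shadowed.
If the chain lies on the horizontal axis, or in the closed first quadrant, then the shadowing trajectory can be chosen there too.
\end{lemma}

\begin{proof}
For $p, q \in \R^2$, put $\Delta := q - p$, $\bar\rho := (\rho(|p|) + \rho(|q|))/2$ and
\[
N := \rho(|q|)\,q - \rho(|p|)\,p = \bar\rho\,\Delta + \big(\rho(|q|) - \rho(|p|)\big)\,\frac{p+q}{2}\,.
\]
If $|q| > |p|$, concavity gives $0 \leq \rho(|q|) - \rho(|p|) \leq \rho(|q|)\,|\Delta|/|q|$. Therefore, in all cases,
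\begin{equation}\label{Mono}
\langle N,\Delta \rangle \geq \bar\rho\,|\Delta|^2 \ \ \text{ and } \ \ |N| \leq 3\bar\rho\,|\Delta|.
\end{equation}
In particular, $W$ is $4$-Lipschitz. If $\varphi_t$ is its flow and $(p_n)$ is a $\delta$-chain for $g$, then
\[
\tilde p(n+t) := \varphi_t(p_n) + t\,(p_{n+1} - g(p_n)) \qquad (0 \leq t \leq 1)
\]
is a $5\delta$-solution. So it suffices to prove, for some absolute constant $c > 0$:

\smallskip
\begin{itemize}
\item[($*$)] If $\delta \leq c\,\eps \max\{\mu,\rho(\eps)\}$, then each $\delta$-solution stays within $\eps$ of a solution
with the same initial second coordinate.
\end{itemize}

\smallskip\noindent
The last assertion of the lemma will follow as well, because the axes are invariant and $(|u|,|v|)$ is a solution whenever $(u,v)$ is one.

Divide lengths by $\eta$ and multiply times by $\mu$. This replaces $\rho(r)$ by $\rho(\eta r)/\mu$ and reduces ($*$) to the case
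$\eta = \mu = 1$, in which $\rho(r) = r$ on $[0,4]$. The bound $\rho \leq 1$ is lost, but it will not be used again.
Write $D := W(q) - W(p) = JN - \Delta$. If $\bar\rho \geq 2$, then (\ref{Mono}) gives
$\langle JD,\Delta \rangle \geq \bar\rho\,|\Delta|^2/2$ and $|D| \leq 7\bar\rho\,|\Delta|/2$. Thus
\begin{equation}\label{Cone}
\bar\rho \geq 2 \ \ \Longrightarrow \ \ \langle JD,\Delta \rangle \geq \tfrac17\,|D|\,|\Delta| \ \text{ and } \ |D| \geq \tfrac12\,\bar\rho\,|\Delta|.
\end{equation}

\medskip\noindent
{\bf Case 1:} $\eps \geq 32$.
Let $b := \eps/8 \geq 4$. If $|\Delta| \geq b$, then the subadditivity of $\rho$ gives $\bar\rho \geq \rho(b)/2 \geq 2$,
and so $|D| \geq b\rho(b)/4$. Hence Lemma~\ref{Shooting} applies with $a := 1/7$ as soon as $\delta \leq b\rho(b)/112$.
Since $3\sqrt7\,b < \eps$ and $b\rho(b) \geq \eps\rho(\eps)/64$, this proves ($*$).

\medskip\noindent
{\bf Case 2:} $\eps < 32$.
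Now $\max\{1,\rho(\eps)\} \leq 32$. So it is enough to find absolute constants $\delta_0$ and $C$ such that, for $\delta \leq \delta_0$,
the conclusion of ($*$) holds with $C\delta$ in place of $\eps$.
On the disk $|p| \leq 4$ we have $W(p) = |p|Jp - p$. This is a $C^1$ field that does not depend on $\rho$, and
\[
\langle J\,W'(p)\Delta,\Delta \rangle = |p|\,|\Delta|^2 + \frac{\langle p,\Delta \rangle^2}{|p|} - \langle J\Delta,\Delta \rangle,
\]
where the middle term is $0$ at $p = 0$. This quadratic form is positive definite if $|p| > 1$ or $p = (\pm1,0)$.
Hence the set $\Sigma$ of points of the disk at which it is not positive definite is a compact subset of $\{|p| \leq 1\} \setminus \{(\pm1,0)\}$.

Along solutions $p = (u,v)$ in the unit disk,
\[
\tfrac12\,\tfrac{d}{dt}|p|^2 = (|p|-1)u^2 - (|p|+1)v^2,
\]
which is negative except at $0$ and $(\pm1,0)$.
So the solutions starting in $\Sigma$ remain in the unit disk and enter $\{|p| \leq 1/8\}$ by a common time $T_0$.
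On $\{|p| \leq 1/4\}$, the field $W$ differs from $p \mapsto -p$ by a $\frac12$-Lipschitz map.
Using Gronwall's inequality for a time $T_0$ and this contraction afterwards, we obtain absolute constants $\sigma, C_1 > 0$ such that,
for every $\delta$-solution $\tilde p$ and every solution $p$,
\begin{equation}\label{Sink}
|p(t) - \tilde p(t)| \leq C_1\big(|p(t_1) - \tilde p(t_1)| + \delta\big) \ \ \text{ for } t \geq t_1,
\end{equation}
provided that $\dist(\tilde p(t_1),\Sigma) \leq \sigma$ and $|p(t_1) - \tilde p(t_1)| + \delta \leq \sigma$.

There are also absolute constants $a, b_0 \in (0,1]$ such that
\[
\langle JD,\Delta \rangle \geq a\,|D|\,|\Delta| \ \text{ and } \ |D| \geq a\,|\Delta|
\ \ \text{ whenever } \dist(p,\Sigma) \geq \sigma \text{ and } |\Delta| \leq b_0.
\]
For $|p| \leq 3$ this follows from positive definiteness and compactness, and for $|p| \geq 3$ it follows from (\ref{Cone}).
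Given a $\delta$-solution $\tilde p$, let $t_1$ be the first time at which $\dist(\tilde p,\Sigma) \leq \sigma$, or $t_1 := T$ if there is none.
If $\delta$ is small, Lemma~\ref{Shooting} with $b := 4\delta/a^2$ gives a solution $p$ with the right initial second coordinate and
$|p - \tilde p| \leq 12a^{-5/2}\delta$ on $[0,t_1]$. (If $t_1 = 0$, take $p(0) := \tilde p(0)$.)
The remaining times are covered by (\ref{Sink}).
\end{proof}

In the next theorem, $\omega$ is not required to be continuous at $0$.

\begin{theorem}\label{Examples}
There are absolute constants $c, C > 0$ with the following property.
Let $\omega : [0,\infty) \to [0,1]$ be concave and nondecreasing, and suppose that it vanishes at $0$ and nowhere else.
Then there is a bi-Lipschitz homeomorphism $F$ of $c_0$ without the positive shadowing property such that
\[
\nu_F(\eps) \leq C\,\omega(\eps) \ \ \text{ and } \ \ \delta_F(\eps) \geq c\,\eps\,\omega(\eps) \ \ \text{ for all } \eps > 0.
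\]
If $\omega$ is continuous at $0$, then $F$ is a $C^1$ diffeomorphism, and $C\omega$ is a modulus of continuity for $DF$ and $D(F^{-1})$.
If $\omega(s) = \min\{s,1\}$, then $F$ can be chosen to be a $C_b^\infty$ diffeomorphism.
\end{theorem}

\begin{proof}
We first construct uniformly bi-Lipschitz diffeomorphisms $g_\eta$, $0 < \eta \leq 1/8$, of $E = \R$ or $E = \R^2$, which fix $0$ and satisfy:
\begin{itemize}
\item[(A)] For each $\eps > 0$, every $c\,\eps\,\omega(\eps)$-chain for $g_\eta$ is $\eps$-shadowed.
\item[(B)] $g_\eta$ maps $B(0,\eta)$ into itself, and some point $b_\eta$ of norm $2\eta$ has an unbounded forward orbit.
\end{itemize}

\smallskip\noindent
{\bf Factors for an arbitrary $\omega$.}
Let $\omega_\eta \leq \omega$ be the concave function that is linear on $[0,4\eta]$, vanishes at $0$ and equals $\omega$ on $[4\eta,\infty)$. Put
\[
\rho(r) := \int_0^1 \omega_\eta(tr)\,dt \ \ \text{ and } \ \ \mu := \rho(\eta) = \frac{\omega(4\eta)}{8}\,.
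\]
These data satisfy the hypotheses of Lemma~\ref{Planar}. Since $\rho \geq \omega_\eta/2$, we have $\max\{\mu,\rho(\eps)\} \geq \omega(\eps)/8$ for all $\eps$.
Let $g_\eta : \R \to \R$ be the time-one map of $w(u) := (\rho(|u|) - \mu)u$, which is the restriction of $W$ to the horizontal axis.
Lemma~\ref{Planar} gives (A). Property (B) holds because $\rho \leq \mu$ on $[0,\eta]$ and $\rho \geq 2\mu$ on $[2\eta,\infty)$.
The derivative $w'(u) = \omega_\eta(|u|) - \mu$ is bounded by $1$ and, by subadditivity, has modulus of continuity $\omega$.
If $\varphi_t$ is the flow of $w$, then $g_\eta'(u) = \exp \int_0^1 w'(\varphi_t(u))\,dt$. Hence $e^{-1} \leq g'_\eta \leq e$ and
\begin{equation}\label{Modulus}
|g'_\eta(u_1) - g'_\eta(u_2)| \leq e\,\omega(e|u_1 - u_2|) \leq e^2\,\omega(|u_1 - u_2|).
\end{equation}
The same estimates hold for $g_\eta^{-1}$.

\medskip\noindent
{\bf Smooth factors for $\omega(s) = \min\{s,1\}$.}
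Fix a smooth, concave and nondecreasing $\rho$ that equals $r$ on $[0,1/2]$ and is constant on $[1,\infty)$.
Then $\omega/2 \leq \rho \leq 1$, and Lemma~\ref{Planar} applies with $\mu := \eta$.
The field $W$ is not smooth at the origin, but it becomes smooth when polar angles are doubled. Indeed, let
\[
V(x,z) := \frac{\rho(r)}{r}\,\big(x^2 + 2z^2,\,-xz\big) - \eta\,(x,z), \qquad r := |(x,z)|.
\]
This field is polynomial near $0$ and positively homogeneous of degree one for $r \geq 1$.
So its time-one map $g_\eta$ is a $C_b^\infty$ diffeomorphism of $\R^2$, with bounds independent of $\eta$.
In polar coordinates $(r,\psi)$ for $V$ and $(r,\vartheta)$ for $W$, the two fields read
\begin{align*}
\dot r &= r\,(\rho(r)\cos\psi - \eta), & \dot\psi &= -2\rho(r)\sin\psi,\\
\dot r &= r\,(\rho(r)\cos 2\vartheta - \eta), & \dot\vartheta &= -\rho(r)\sin 2\vartheta.
\end{align*}
The first line gives (B) with $b_\eta := (2\eta,0)$.
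The map $(r,\vartheta) \mapsto (r,2\vartheta)$ conjugates the flow of $W$ on the closed first quadrant to the flow of $V$ on the closed upper half-plane.
It is $2$-Lipschitz and its inverse is $1$-Lipschitz.

Let $(x_n,z_n)$ be a $\delta$-chain for $g_\eta$ with $\delta := c_1\eps\rho(\eps) \leq \eps$.
The $1$-Lipschitz map $(x,z) \mapsto (x,|z|)$ commutes with $g_\eta$, so $(x_n,|z_n|)$ is a $\delta$-chain as well.
By Lemma~\ref{Planar} and the conjugacy, it is $2\eps$-shadowed by a trajectory $(x'_n,z'_n)$ with $z'_n \geq 0$.
It remains to restore the signs. Along a solution of $V$ with $z > 0$ we have $\dot z = -\Lambda z$, where $\Lambda := \rho(r)\cos\psi + \eta$.
At a zero of $\Lambda$ we have $\cos\psi < 0$ and
\[
\dot\Lambda = -2\eta r\rho'(r)\cos\psi + 2\rho(r)^2\sin^2\psi > 0.
\]
Thus $z$ never increases after it has started to decrease, and $M := \{n : z'_n > 3\eps\}$ is a (possibly empty) interval.
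For $n \in M$ we have $|z_n| > \eps \geq \delta$. Since $g_\eta$ preserves the sign of the second coordinate,
$z_n$ has a constant sign $\varsigma$ on $M$. For $n \notin M$, changing the sign of $z'_n$ moves the point by at most $6\eps$.
Therefore the trajectory $(x'_n,\varsigma z'_n)$ $8\eps$-shadows the chain, where $\varsigma := 1$ if $M$ is empty.
As $\omega(8\eps) \leq 8\omega(\eps)$, this proves (A).

\medskip\noindent
{\bf The product.}
Let $(\eta_k)_{k \in \N}$ be a sequence in $\{2^{-m} : m \geq 3\}$ that takes each of these values infinitely often, and define
\[
F : (p_k)_{k \in \N} \in c_0(E) \mapsto (g_{\eta_k}(p_k))_{k \in \N} \in c_0(E).
\]
Identifying $c_0(E)$ with $c_0$ only affects the absolute constants. The map $F$ is a bi-Lipschitz homeomorphism.
The bound on $\nu_F$ and the assertions on regularity follow coordinatewise from (\ref{Modulus}),
or from the uniform bounds on all derivatives in the smooth case. The linear part at $(p_k)$ is the diagonal operator $(Dg_{\eta_k}(p_k))_k$.

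Consider a $c\,\eps\,\omega(\eps)$-chain for $F$. It has finitely many terms, so all but finitely many of its coordinates stay in $B(0,\eps)$.
We shadow these coordinates by the zero trajectory and the others by means of (A). This gives an $\eps$-shadowing trajectory in $c_0(E)$.

Finally, fix $\eta := 2^{-m}$ and indices $k_1 < k_2 < \cdots$ with $\eta_{k_j} = \eta$.
For $n \in \N_0$, let $P_n$ have the coordinate $g_\eta^{\,n-j}(b_\eta)$ in position $k_j$ for $1 \leq j \leq n$, and all other coordinates equal to $0$.
Then $(P_n)_{n \in \N_0}$ is a $2\eta$-pseudotrajectory of $F$.
Every $p \in c_0(E)$ satisfies $|p_{k_j}| \leq \eta$ for some $j$. Applying (B) to this coordinate, we get $\sup_n \|F^n(p) - P_n\| = \infty$.
Since $m$ is arbitrary, $F$ does not have the positive shadowing property.
\end{proof}

\begin{corollary}\label{Exponents}
For $1 < r \leq \infty$ and $0 < \theta \leq 1$, the following are equivalent:
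\begin{itemize}
\item[(i)] $\theta > \max\{1/r,1/2\}$;
\item[(ii)] every $C_b^r$ self-map of a Banach space with the finite $\theta$-H\"older shadowing property has the Lipschitz shadowing property;
\item[(iii)] every $C_b^r$ diffeomorphism of $c_0$ with the finite $\theta$-H\"older shadowing property has the shadowing property.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\alpha := \min\{r-1,1\}$, so that (i) says $\theta > 1/(1+\alpha)$.
Corollary~\ref{Smooth}(c) gives (i) $\Rightarrow$ (ii), and (iii) is a special case of (ii).
If (i) fails, then Theorem~\ref{Examples} with $\omega(s) := \min\{s^\alpha,1\}$ provides a counterexample to (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Counterexamples on all infinite-dimensional Banach spaces}\label{AllSpaces}

The products of Section~\ref{Sharp} rely on the supremum norm, so general spaces call for another mechanism.
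We build a region in which trajectories can be delayed for any finite time, but not forever, and we insert it between a source and a sink.
Modifying a system inside a flow box in this way is reminiscent of the plugs of Wilson \cite{Wil}.

Let $X$ be an infinite-dimensional Banach space. Passing to an equivalent norm, we write $X = \R \times Y$ with
$|(x,y)| = (x^2 + \|y\|^2)^{1/2}$, where $Y$ is a Hilbert space if $X$ is one.
We call a map {\em regular} if it is Lipschitz and, in the Hilbert case, of class $C_b^\infty$.
Fix a smooth function $\Theta : \R \to [0,1]$ that vanishes on $(-\infty,0]$, increases strictly on $[0,1]$ and equals $1$ on $[1,\infty)$.
Since $\Theta$ is flat at $0$, the functions $y \mapsto \Theta(\|y\| - b)$ are regular, uniformly in $b \geq 0$.

We begin with the local model. Choose a closed hyperplane $Y_0$ of $Y$, a vector $u \in Y \setminus Y_0$,
and unit vectors $e_k \in Y_0$, $k \in \N$, at mutual distances at least $1$.
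Let $(a_{m,j})_{m \in \N,\, j \in \Z}$ be an enumeration of a normalized basic sequence in $Y_0$, multiplied by a constant.
The coordinate functionals of a normalized basic sequence are uniformly bounded. So, if the constant is large, then for each $t \in [0,1]$ the points
\[
a_{m,j}(t) := (1-t)\,a_{m,j} + t\,a_{m,j+1}
\]
are at mutual distances at least $20$. Let $h_t$ be the evolution from time $0$ to time $t$ of the bounded regular vector field
\[
(t,y) \mapsto \sum_{m,j} \big(1 - \Theta(\|y - a_{m,j}(t)\| - 5)\big)\,(a_{m,j+1} - a_{m,j}).
\]
The maps $(t,y) \mapsto h_t^{\pm1}(y)$ are regular, and $h_t$ is the identity outside $B(0,R)$, where $R := \|a_{1,0}\| + 6$. Moreover,
\begin{equation}\label{Clock}
h_1(a_{m,j} + w) = a_{m,j+1} + w \ \ \text{ whenever } \|w\| \leq 5.
\end{equation}
Define
\[
Z^* := \{a_{m,j} + 2^{-m}e_k : m,k \in \N,\ j \in \Z\}, \qquad Z := \{a_{m,j} + 2^{-m}e_k \in Z^* : k \geq j\}.
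\]
Thus $h_1$ permutes $Z^*$, and each point of $Z$ leaves $Z$ after finitely many steps.
Define $\beta : Y \to [0,1]$ on each ball $B(a_{m,j},5)$ by
\[
1 - \beta(y) = \Big(1 - \Theta\big(\|y - a_{m,j}\| - 2^{-m}\big)\Big)\Big(1 - 2^{-m^2}\,\Theta\big(2^{m+2}\dist(y,Z)\big)\Big),
\]
and put $\beta := 1$ elsewhere. The second factor is constant outside the balls of radius $2^{-m-2}$ about the points of $Z$,
and these points are $2^{-m}$-separated. In the Hilbert case its derivative of order $i$ is $O(2^{mi - m^2})$.
Hence $\beta$ is regular. It vanishes on $Z$, and
\begin{equation}\label{Lower}
\beta_0(s) := \inf\{\beta(y) : \dist(y,Z) \geq s\} > 0 \ \ \text{ for all } s > 0.
\end{equation}
Indeed, if $2^{-m} \leq s/4$, then the first factor gives $\beta(y) \geq \Theta(s/2)$,
and the second factor takes care of the finitely many remaining values of $m$.

For $(\xi,y) \in \R \times Y$, let
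\[
\phi(\xi,y) := \Theta(|\xi|) + \big(1 - \Theta(|\xi|)\big)\,\beta(y) \geq \max\{\Theta(|\xi|),\beta(y)\}.
\]
Fix $\tau \in (0,1/4]$ with $\tau\Lip(\phi) \leq 1/2$, and define
\[
G(\xi,y) := \big(\xi',\, h_{1 - \Theta(|\xi'| - 2)}(y)\big), \ \ \text{ where } \xi' := \xi + \tau\phi(\xi,y).
\]
This is a composition of two regular bijections with regular inverses. It preserves the quantity $\max\{\|y\|,R\}$. In terms of the boxes
\[
\cB_i := \{(\xi,y) : |\xi| \leq 4 + i,\ \|y\| \leq R + i\},
\]
we have $G(\xi,y) = (\xi + \tau,y)$ outside $\cB_0$. For $|\xi| \leq 1$ we have $G(\xi,y) = (\xi + \tau\phi(\xi,y), h_1(y))$.

\begin{lemma}\label{Local}
For each $\eps > 0$ there is $\delta > 0$ such that every $\delta$-chain for $G$ contained in $[-6,6] \times Y$ is $\eps$-shadowed.
\end{lemma}

\begin{proof}
Consider a sequence of $\delta$-chains $(\xi_n,y_n)_{n=0}^N$ in $[-6,6] \times Y$ along which $\delta \to 0$.
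We suppress the index of this sequence, and $o(1)$ denotes a quantity that tends to $0$ along it, uniformly in $n$.
It is enough to find a subsequence that is $o(1)$-shadowed.
Since $G$ and $G^{-1}$ are Lipschitz, chains of bounded length are $o(1)$-shadowed, and we may delete a bounded number of terms at either end.

When $|\xi_n| \geq 1/2$, we have $\xi_{n+1} \geq \xi_n + \tau\Theta(1/2) - \delta$, and in any case $\xi_{n+1} \geq \xi_n - \delta$.
So the terms with $|\xi_n| > 1$ are bounded in number and are located at the two ends.
We may therefore assume that $|\xi_n| \leq 1$ for all $n$ and that $N \to \infty$.

\medskip\noindent
{\bf Claim 1.} For each fixed $s > 0$, the number of indices $n$ with $\dist(y_n,Z) \geq s$ is eventually bounded by a constant $N(s)$.

\medskip
Choose $\zeta = o(1)$ with $\tau\Theta(\zeta) \geq \delta$, and put $\lambda_n := \sgn(\xi_n)\max\{|\xi_n| - \zeta - \delta,0\}$.
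If $|\xi_n| \geq \zeta$, then $\xi_{n+1} \geq \xi_n$. Otherwise $\lambda_n = 0$ and $\xi_{n+1} \geq -\zeta - \delta$.
Hence $(\lambda_n)$ is nondecreasing. It takes values in $[-1,1]$, and $\lambda_{n+1} - \lambda_n \geq \tau\beta(y_n) - o(1)$.
Claim~1 now follows from (\ref{Lower}).

\medskip\noindent
{\bf Claim 2.} After passing to a subsequence and deleting a bounded number of final terms, there are $m,j,k$, depending on the chain, such that
\[
z_n := a_{m,j+n} + 2^{-m}e_k \in Z \ \ \text{ and } \ \ \|y_n - z_n\| = o(1) \ \ \text{ for } 0 \leq n \leq N.
\]

Fix $0 < s < 1$. Since $N \to \infty$, eventually every index is within $N(s)$ steps of an index $n'$ with $\dist(y_{n'},Z) < s$.
Applying (\ref{Clock}) forwards and backwards, we get $\dist(y_n,Z^*) \leq s + N(s)\delta$ for all $n$.
As $s$ is arbitrary, $\dist(y_n,Z^*) = o(1)$. By (\ref{Clock}) again, $y_n = a_{m,j+n} + w_n$ for some $m$ and $j$,
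where $\|w_{n+1} - w_n\| \leq \delta$ and $w_n$ is within $o(1)$ of $\{2^{-m}e_k : k \in \N\}$.

We may assume that either $m \to \infty$ or $m$ is constant. In the first case, any $k \geq j + N$ will do.
In the second case, the vectors $2^{-m}e_k$ are uniformly separated, so there is a single $k$ with $\|w_n - 2^{-m}e_k\| = o(1)$ for all $n$.
If $j + n > k$, then $\dist(y_n,Z) \geq 2^{-m} - o(1)$. By Claim~1 these final indices are bounded in number, and we delete them.
This proves Claim~2.

\medskip
It follows that $\beta(y_n) = o(1)$. Thus $(\xi_n)$ is an $o(1)$-chain for the increasing homeomorphism
\[
q(\xi) := \xi + \tau\Theta(|\xi|),
\]
whose only fixed point is $0$. We have $\xi_0 \leq o(1)$ and $\xi_N \geq -o(1)$.
Otherwise, by the monotonicity of $(\lambda_n)$, all increments $\xi_{n+1} - \xi_n$ would exceed a positive constant along a subsequence,
which is impossible because $N \to \infty$. For $s \geq 0$, define
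\[
\xi_0(s) := \min\{\xi_0,0\}, \qquad \xi_{n+1}(s) := \xi_n(s) + \tau\phi(\xi_n(s), z_n + su).
\]
Then $\xi_N(0) = q^N(\xi_0(0)) \leq 0$. Since $Z \subset Y_0$, for each fixed $s > 0$ we have
\[
\xi_N(s) \geq -1 + N\tau\beta_0\big(s\dist(u,Y_0)\big) \to \infty.
\]
Hence the least $s \geq 0$ with $\xi_N(s) = \max\{\xi_N,0\}$ eventually exists, and it is $o(1)$.
For this $s$, the sequence $\xi'_n := \xi_n(s)$ is nondecreasing and lies in $[-1,1]$, so $(\xi'_n, z_n + su)_{n=0}^N$ is a trajectory of $G$.

It remains to see that $|\xi_n - \xi'_n| = o(1)$.
Both sequences are $o(1)$-chains for $q$ in $[-1,1]$, and they are $o(1)$-close at $n = 0$ and at $n = N$.
If the assertion fails, we move a bad index to the origin and pass to a pointwise limit.
This produces two trajectories of $q$ in $[-1,1]$, on a common interval of $\Z$, that differ at time $0$.
If this interval has an endpoint, then the trajectories agree there, and hence everywhere, because $q$ is injective.
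If it is $\Z$, then both vanish, because $0$ is the only point whose full orbit stays in $[-1,1]$. Either way we reach a contradiction.
\end{proof}

Next we need a global map with finite shadowing that has a source and a sink. On the unit sphere $S$ of $X$, consider the flow
\[
\gamma_s(x,y) := \frac{(x\cosh s + \sinh s,\ y)}{\cosh s + x\sinh s}\,,
\]
and put $\gamma := \gamma_1$ and $o_\pm := (\pm1,0)$. The flow acts on the first coordinate by $\tanh b \mapsto \tanh(b+s)$.
So $\gamma^{\pm n} \to o_\pm$ uniformly outside each neighborhood of $o_\mp$.
Near $o_+$, the sphere is the graph of $x = (1 - \|y\|^2)^{1/2}$, and $\gamma$ multiplies $y$ by $(\cosh 1 + x\sinh 1)^{-1}$.
Hence the Lipschitz constant of $\gamma$ on $S \cap B(o_+,\sigma)$ tends to $1/e$ as $\sigma \to 0$, and the same holds for $\gamma^{-1}$ at $o_-$.
Fix $\sigma > 0$ such that $\gamma^{\pm1}$ is $\frac12$-Lipschitz on $U_\pm := S \cap B(o_\pm,\sigma)$.
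Let $g$ be a smooth diffeomorphism of $[0,\infty)$ with
\[
g(r) = e^{-\tau}r \ \text{ for } r \leq \tfrac12, \qquad g(r) = 1 + \tfrac54(r-1) \ \text{ for } r \geq \tfrac34,
\]
and $g(r) < r$ for $0 < r < 1$. Define
\[
F_0(r\theta) := g(r)\,\gamma_{\Theta(4r-2)}(\theta) \qquad (r \geq 0,\ \theta \in S).
\]
This is a regular bijection of $X$ with regular inverse.

We shall use the following elementary fact. Let $f$ be a Lipschitz map with a fixed point $o$,
near which $f$ is a contraction for some metric that is bi-Lipschitz equivalent to the norm. Suppose that $f^n \to o$ uniformly on a set $E$. Then:

\smallskip
\begin{itemize}
\item[(S)] For each $\eps > 0$ there is $\delta > 0$ such that any two $\delta$-chains of equal length
that start within $\delta$ of the same point of $E$ remain $\eps$-close.
\end{itemize}

\smallskip\noindent
Indeed, the Lipschitz property controls the chains during the bounded time that $E$ needs to get close to $o$, and the contraction controls them afterwards.
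The fact applies to $F_0$ at $0$. It also applies to $F_0^{-1}$ at $o_-$, with the metric $\max\{|r - r'|,|\theta - \theta'|\}$.

\begin{lemma}\label{Base}
The map $F_0$ has the finite shadowing property.
\end{lemma}

\begin{proof}
We have $F_0^n \to 0$ uniformly on $B(0,7/8)$. So (S) takes care of the part of a chain that follows its first visit to this ball.
It is therefore enough to show that, for small $\delta$, each $\delta$-chain $(r_n\theta_n)_{n=0}^N$ with all $r_n \geq 7/8$ is $O(\delta)$-shadowed.
For such a chain,
\[
|r_{n+1} - g(r_n)| \leq \delta, \qquad |\theta_{n+1} - \gamma(\theta_n)| \leq \frac{2\delta}{r_{n+1}}\,, \qquad
\frac34 \leq \frac{r_{n+1}}{r_n} \leq \frac43\,.
\]
The numbers $r'_n := g^{n-N}(r_N) \geq 7/8$ satisfy $|r'_n - r_n| \leq 4\delta$.
Fix $\sigma' \in (0,\sigma)$ with $\Lip(\gamma)\,\sigma' < \sigma/2$.
Let $l$ be the first index with $|\theta_l - o_-| \geq \sigma'$, or $l := N$ if there is none, and put
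\[
\theta'_n := \gamma^{n-l}(\theta_l), \qquad E_n := r_n\,|\theta_n - \theta'_n|.
\]
Thus $E_l = 0$. If $l > 0$, then $\theta_n$ and $\theta'_n$ lie in $U_-$ for $n \leq l$, and so $E_n \leq \frac23 E_{n+1} + O(\delta)$ for $n < l$.
For $n \geq l$ we have $E_{n+1} \leq \frac43\Lip(\gamma)E_n + 2\delta$.
After a bounded number of steps, $\theta_n$ and $\theta'_n$ enter $U_+$ and remain there, and from then on $E_{n+1} \leq \frac23 E_n + 2\delta$.
Hence $E_n = O(\delta)$ uniformly in $n$, and the trajectory $(r'_n\theta'_n)$ $O(\delta)$-shadows the chain.
\end{proof}

\begin{theorem}\label{Homeo}
Every infinite-dimensional Banach space $X$ supports a bi-Lipschitz homeomorphism with the finite shadowing property and without the
positive shadowing property. If $X$ is a Hilbert space, it can be chosen to be a $C_b^\infty$ diffeomorphism.
\end{theorem}

\begin{proof}
Consider the chart $\Pi(\xi,y) := -b\,e^{-\xi}\,(1,y)$ of the half-space $\{x < 0\}$, where $b > 0$ is so small that $\Pi(\cB_4) \subset B(0,1/4)$.
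The chart is regular on $\cB_4$, its inverse is regular on $\Pi(\cB_4)$, and $F_0(\Pi(\xi,y)) = \Pi(\xi + \tau,y)$ on $\cB_4$. Define
\[
F := \Pi \circ G \circ \Pi^{-1} \ \text{ on } \Pi(\cB_4), \qquad F := F_0 \ \text{ outside } \Pi(\cB_0).
\]
The two definitions agree on the overlap. The map $F_0^{-1} \circ F$ is the identity outside $\Pi(\cB_0)$,
and in the chart it is $G$ followed by a translation. So $F$ is a regular bijection with regular inverse.

We check finite shadowing. Consider a $\delta$-chain for $F$ with $\delta$ small.
Suppose first that it avoids $\Pi(\cB_1)$. Then it is a chain for $F_0$, and Lemma~\ref{Base} gives a nearby trajectory of $F_0$.
This trajectory avoids $\Pi(\cB_0)$, so it is a trajectory of $F$.

Suppose now that some term lies in $\Pi(\cB_1)$, and take the maximal block of consecutive terms in $\Pi(\cB_2)$ that contains it.
In the chart, this block is an $O(\delta)$-chain $(\xi_n,y_n)$ for $G$.
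By Lemma~\ref{Local}, it is shadowed by a trajectory of $G$ with an accuracy that tends to $0$ with $\delta$.
This trajectory lies in $\cB_3$, so it yields a trajectory of $F$.
Since $G$ preserves $\max\{\|y\|,R\}$, we have $\|y_n\| \leq R + 3/2$ throughout the block.
Consequently, if the chain continues after the block, then the last term of the block lies in $E_+$;
and if the chain starts before the block, then the first term of the block lies in $E_-$, where
\[
E_\pm := \Pi\big(\cB_2 \cap \{\pm\xi \geq 5\}\big).
\]
The forward $F_0$-orbits of the points of $E_+$ move radially to $0$ and avoid $\Pi(\cB_0)$.
The backward $F_0$-orbits of the points of $E_-$ move radially outwards until they leave $B(0,1/2)$, never to return, so they avoid $\Pi(\cB_0)$ too.
Their radii tend to $1$ and their directions tend to $o_-$.
Thus $F^n \to 0$ uniformly on $E_+$ and $F^{-n} \to o_-$ uniformly on $E_-$.
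Applying (S) to $F$ and to $F^{-1}$, we see that the trajectory that shadows the block shadows the whole chain,
with an accuracy that tends to $0$ with $\delta$.

Finally, $G(0,a_{m,n}) = (\tau 2^{-m^2},a_{m,n+1})$. So $(\Pi(0,a_{m,n}))_{n \in \N_0}$ is a pseudotrajectory of $F$
whose error tends to $0$ as $m \to \infty$. If $F$ had the positive shadowing property, then for large $m$ there would be a trajectory
$(\xi_n,y_n)_{n \in \N_0}$ of $G$ with $|\xi_n| \leq 1$ and $\|y_n - a_{m,n}\| \leq 1$ for all $n$.
By (\ref{Clock}), $y_n = a_{m,n} + w$ with $w$ independent of $n$.
At most one $k$ satisfies $\|w - 2^{-m}e_k\| < 2^{-m-2}$, and so $\dist(y_n,Z) \geq 2^{-m-2}$ for all large $n$.
For these $n$ we get $\xi_{n+1} \geq \xi_n + \tau 2^{-m^2}$, which contradicts $|\xi_n| \leq 1$.
\end{proof}

If invertibility is not required, finite shadowing can be obtained at the Lipschitz rate.

\begin{theorem}\label{LipMap}
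There is an absolute constant $C$ such that every infinite-dimensional Banach space supports a $C$-Lipschitz map $f$
without the positive shadowing property for which, for every $\delta > 0$, all $\delta$-chains are $C\delta$-shadowed.
\end{theorem}

\begin{proof}
The notation is independent of the previous construction, and all implied constants are absolute.
We may assume that $X = \R \times Y$ with the norm $|t| + \|y\|$, and we identify $Y$ with $\{0\} \times Y$.
Choose unit vectors $e_n \in Y$, $n \in \Z$, at mutual distances at least $1$. Let $Z$ be the closed set of the points
\[
z_{m,n} := 3e_m + w_{m,n}\,e_n, \qquad w_{m,n} := \min\big\{1,\, 2^{\max\{n,0\} - m}\big\} \qquad (m \in \N,\ n \in \Z).
\]
For distinct points, put $\varrho(z_{m,n},z_{m',n'}) := \max\{w_{m,n},w_{m,n'}\}$ if $m = m'$, and $\varrho(z_{m,n},z_{m',n'}) := 1$ otherwise.
Then $\varrho$ is an ultrametric on $Z$, and the bijection $Tz_{m,n} := z_{m,n+1}$ satisfies
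\[
\tfrac12\,\varrho(z,z') \leq \|z - z'\| \leq 8\varrho(z,z'), \qquad \varrho(z,z') \leq \varrho(Tz,Tz') \leq 2\varrho(z,z').
\]
(For the first inequality, note that $\|we_n - w'e_{n'}\| \geq \max\{w - w',w'\}$ if $n \neq n'$ and $w \geq w' > 0$.)

For $z = z_{m,n}$, let $s \mapsto c(z,s)$ be the path that goes at unit speed along the segment from $z$ to $3e_m$, waits there until $s = 1$,
goes at unit speed along the segment to $0$, and then stays at $0$. Put
\[
\phi(p) := \dist(p,Z), \qquad \Gamma(z,s) := \big(s - \phi(c(z,s)),\ c(z,s)\big) \in X \qquad (s \geq 0).
\]
Then $\Gamma$ is $3$-Lipschitz in $s$, $\phi(\Gamma(z,s)) = s$ and $\|\Gamma(z,s) - z\| \leq 2s$.
Moreover, $\Gamma(z,s) = \Gamma(z',s)$ whenever $s \geq 4\varrho(z,z')$.
Call $z \in Z$ {\em admissible} for $p \in X$ if $\|p - z\| \leq 5\phi(p)$. Two admissible points satisfy $\varrho(Tz,Tz') \leq 40\phi(p)$. Hence
\[
f(p) := \Gamma(Tz,160\,\phi(p)) \qquad (z \text{ admissible for } p)
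\]
is well defined. We have $\phi \circ f = 160\,\phi$ and $f(\Gamma(z,s)) = \Gamma(Tz,160s)$.

To see that $f$ is Lipschitz, let $\phi(p') \leq \phi(p)$.
If $\|p - p'\| \leq \phi(p)$, then any $z \in Z$ with $\|p' - z\| \leq 2\phi(p')$ is admissible for both points, and $\|f(p) - f(p')\| \leq 480\|p - p'\|$.
Otherwise, for admissible points $z$ and $z'$, the norms of $f(p) - Tz$, $Tz - Tz'$ and $Tz' - f(p')$ are all $O(\|p - p'\|)$.

Let $(p_n)_{n=0}^N$ be a $\delta$-chain, and put $s_n := \phi(p_n)$ and $s'_n := 160^{\,n-N}s_N$.
Since $|s_{n+1} - 160s_n| \leq \delta$, we have $|s_n - s'_n| \leq \delta$.
Let $l$ be the first index with $s_l \geq 10\delta$, or $l := N$ if there is none.
Choose $z_l \in Z$ with $\|p_l - z_l\| \leq 2s_l$, and put $z_n := T^{n-l}z_l$. The points $q_n := \Gamma(z_n,s'_n)$ form a trajectory.
If $l \leq n < N$ and $z_n$ is admissible for $p_n$, then $\|p_{n+1} - \Gamma(z_{n+1},160s_n)\| \leq \delta$, and so
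\[
\|p_{n+1} - q_{n+1}\| \leq 7\delta, \qquad \|p_{n+1} - z_{n+1}\| \leq 2s_{n+1} + 3\delta \leq 5s_{n+1}.
\]
By induction, $\|p_n - q_n\| \leq 7\delta$ for all $n > l$. For the indices $n \leq l$ there are two cases.

Suppose that $s_0 \geq 10\delta$, so that $l = 0$. By increasing the modulus of the first coordinate of $p_0$,
or by moving $p_0$ towards an almost nearest point of $Z$, we find $p$ with $\phi(p) = s'_0$ and $\|p - p_0\| \leq 2\delta$.
The point $z_0$ is admissible for $p$. Thus $f(p) = q_1$, and the trajectory of $p$ $7\delta$-shadows the chain.

Suppose that $s_0 < 10\delta$. Then $s_n = O(\delta)$ for $n \leq l$. Choose admissible points $\hat z_n$ for $p_n$, $n \leq l$, with $\hat z_l := z_l$.
They satisfy $\|p_n - \hat z_n\| = O(\delta)$ and $\varrho(T\hat z_n,\hat z_{n+1}) = O(\delta)$. By the ultrametric inequality,
\[
\varrho(\hat z_n,z_n) \leq \varrho(T\hat z_n,z_{n+1}) \leq \max\{\varrho(T\hat z_n,\hat z_{n+1}),\, \varrho(\hat z_{n+1},z_{n+1})\}.
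\]
Hence $\varrho(\hat z_n,z_n) = O(\delta)$ uniformly in $n \leq l$, and $(q_n)$ $O(\delta)$-shadows the chain.

Finally, the constant sequence $z_{m,-1}$ is a $2^{1-m}$-pseudotrajectory of $f$.
Along a forward trajectory that stays within $1/4$ of this point, $\phi$ is bounded, and therefore it vanishes.
So the trajectory has the form $(z_{m,j+n})_{n \in \N_0}$. This is impossible, since $\|z_{m,n} - z_{m,-1}\| \geq 1/2$ for $n \geq m$.
\end{proof}

\begin{remark}
The map of Theorem~\ref{LipMap} satisfies $\nu_f \leq C$ and $\delta_f(\eps) \geq \eps/C$, where we may take $C \geq 1$.
So, on every infinite-dimensional Banach space, Theorem~\ref{Main} becomes false if the factor $1/100$ in (\ref{Hyp}) is replaced by a large absolute constant.
\end{remark}

\begin{corollary}\label{FinDim}
For a Banach space $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is finite-dimensional;
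\item[(ii)] every continuous self-map of $X$ with the finite shadowing property has the positive shadowing property;
\item[(iii)] every bi-Lipschitz homeomorphism of $X$ with the finite shadowing property has the shadowing property;
\item[(iv)] every Lipschitz self-map of $X$ with the finite Lipschitz shadowing property has the positive shadowing property.
\end{itemize}
\end{corollary}

\begin{proof}
If (i) holds, then closed balls are compact. Trajectories that $\eps$-shadow longer and longer pieces of a pseudotrajectory then have a
pointwise convergent subsequence, whose limit $\eps$-shadows all of it. This gives (ii), (iii) and (iv).
If (i) fails, then Theorems~\ref{Homeo} and~\ref{LipMap} show that these three assertions fail too.
\end{proof}

Our examples at the critical H\"older exponents live on $c_0$, and we have not proved any H\"older rate for the maps of Theorem~\ref{Homeo}.
The following questions therefore remain open.

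\medskip\noindent
{\bf Problem A.} Is $\max\{1/r,1/2\}$ still the critical exponent if $c_0$ is replaced by $\ell_2$ in Corollary~\ref{Exponents}(iii)?

\medskip\noindent
{\bf Problem B.} Can the map in Theorem~\ref{LipMap} always be chosen to be a bi-Lipschitz homeomorphism?
On $c_0$ it can, by Theorem~\ref{Examples} with $\omega = 1$ on $(0,\infty)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
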